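\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\bM}{\mathbf M}
\newcommand{\bH}{\mathbf H}
\newcommand{\muL}{\mu_{\mathrm L}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand{\Re}{\operatorname{Re}}

\title[Equidistribution of Ruelle densities]{Equidistribution of invariant Ruelle densities by time averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guillarmou, Hilgert and Weich that, on a compact locally symmetric space of rank one, the invariant Ruelle densities of the first band tend to the Liouville measure along a subsequence of density one. We write these densities as time averages of Wigner distributions, and an ordinary differential equation shows that the averaging has little effect at high frequency. The proof uses no pairing formula, no stationary phase and no earlier quantum ergodicity theorem.
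\end{abstract}

\maketitle

\section{Introduction}

Let $\bM$ be a compact quotient of a rank one symmetric space of noncompact type, and let $X$ generate the geodesic flow on $\mc M=S\bM$. The resolvent $(X+z)^{-1}:C^\infty(\mc M)\to\mc D'(\mc M)$ extends meromorphically from $\Re z>0$ to the plane \cite{Liv04,FSj11,DZ16}. Its poles are the \emph{Ruelle resonances}. The residue $\Pi_\la$ at a resonance $\la$ is a projector of finite rank $m_\la$, and the \emph{invariant Ruelle density} of $\la$ is the distribution
\[
 \mc T_\la(f):=\frac1{m_\la}\Tr(f\Pi_\la),\qquad f\in C^\infty(\mc M).
\]
This is the normalization of \cite[Section 2]{GHW21}, for which $\mc T_\la(1)=1$. Accordingly, $\muL$ denotes the Liouville probability measure.

\textbf{High frequency limits.} Write $\rho$ for the half-sum of the positive restricted roots. We reprove the main result of Guillarmou, Hilgert and Weich \cite[Theorem 1]{GHW21}.

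\begin{thm}\label{thm:main}
Let $\la_n=-\rho+ir_n$, with $0<r_1<r_2<\dots$, be the resonances of real part $-\rho$ in the upper half-plane, and put $m_n=m_{\la_n}$. There is an increasing sequence of indices $(k_n)$ such that
\begin{itemize}
\item $\mc T_{\la_{k_n}}(f)\to\int f\dd\muL$ for every $f\in C^\infty(\mc M)$;
\item $\sum_{k_n\le N}m_{k_n}\big/\sum_{n\le N}m_n\to1$ as $N\to\infty$.
\end{itemize}
\end{thm}

The proof in \cite{GHW21} begins with the band structure of the resonances \cite{DFG15,KW21} and the bijectivity of the Poisson transform \cite{vBS87}. Its longest step is a pairing formula, obtained by regularizing a divergent integral, which expresses $\mc T_\la$ through Patterson--Sullivan distributions. Those are asymptotic to Wigner distributions by stationary phase \cite{AZ07,HHS12}, and the quantum ergodicity theorem \cite{Shn74,Zel87,CdV85} finishes the argument.

We use none of these results. Apart from the structure theory of rank one groups, our inputs are the continuation of the resolvent, Weyl's law for the Laplacian, and the ergodicity of the geodesic flow.

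\textbf{The trace as a time average (Corollary \ref{cor:trace}).} Take a basis of resonant states $u$ whose fibre averages $\phi_u$ are orthonormal, and set $W_u(f)=\ip{fu}{\phi_u}$. The diagonal entries of $\Pi_\la f$ in this basis are residues of a Laplace transform, and so they are the Abel means of $t\mapsto W_u(e^{-tX}f)$. Thus the trace can be computed without co-resonant states, and there is no pairing to evaluate.

\textbf{Invariance for all times (Proposition \ref{prop:inv}).} The function $t\mapsto W_u(e^{-tX}f)$ solves an equation $h''+2irh'=q$, where $q$ involves only unstable derivatives of $e^{-tX}f$. These decay exponentially, and it follows that $h(t)=h(0)+O(1/r)$ \emph{uniformly in} $t\geq0$. This one estimate both compares $\mc T_\la$ with the $W_u$ and takes the place of Egorov's theorem. A mean square bound for the $W_u$, which comes from Bessel's inequality, then gives Theorem~\ref{thm:main}.

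\textbf{Earlier work.} For surfaces, the distributions $W_u$ and the differential equation they satisfy are due to Zelditch \cite{Zel87}. See \cite{Wol01,SV07} for their treatment by representation theory. Improving growth exponents by repeated use of such an equation is a familiar device for matrix coefficients, as in \cite{Rat87,vBS87}. Differentiating resonant states in unstable directions and averaging them over the fibres are ideas of \cite{DFG15}. Propositions \ref{prop:band} and \ref{prop:corr} are known \cite{DFG15,KW21,GHW21}, and we include direct proofs. The second uses spherical means, whose relation to resonances on surfaces is studied in \cite{Fau26}. Proposition \ref{prop:isom} is proved by Bruhat's method \cite{Bru56}, and Lemma \ref{lem:bessel} is in the spirit of Bernstein and Reznikov \cite{BR02}. The concluding argument follows the usual scheme of quantum ergodicity. What we have not found in the literature is the route from $\mc T_\la$ to $W_u$ in Section \ref{sec:wigner}.

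\section{Ruelle resonances}

We write $\ip\cdot\cdot$ for $L^2$ products, linear in the first argument, and also for their extension to a distribution and a smooth function.

The following facts are part of the construction of resonances in \cite{FSj11,DZ16}. There is a Hilbert space $\mc H$, continuously embedded in a Sobolev space of negative order, which contains $C^\infty(\mc M)$ densely and on which multiplication by a smooth function is bounded. On $\mc H$, the resolvent $(X+z)^{-1}$ exists for large $\Re z$ and is meromorphic in $\Re z>-\rho-1$. Its residue $\Pi_\la$ is the finite rank projector onto the generalized eigenspace $E_\la$ of $-X$ at $\la$. In particular $E_\la=\Pi_\la C^\infty(\mc M)$. The trace defining $\mc T_\la$ is taken on $\mc H$. If $\la$ is not a resonance we put $\Pi_\la=0$ and $E_\la=0$.

For $v\in\mc H$, $\psi\in C^\infty(\mc M)$ and large $\Re z$ we have
\begin{equation}\label{eq:laplace}
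 \ip{(X+z)^{-1}v}\psi=\int_0^\infty e^{-zt}\ip{e^{-tX}v}\psi\dd t.
\end{equation}
To see this, integrate the $t$-derivative of $e^{-zt}\ip{(X+z)^{-1}v}{e^{tX}\psi}$. There is no boundary term at infinity, since Sobolev norms of $e^{tX}\psi$ grow at most exponentially.

\begin{lem}\label{lem:abel}
Let $\Re\la=-\rho$. If $h(t)=e^{-\la t}\ip{e^{-tX}v}\psi$ is bounded for $t\geq0$, then
\[
 \ip{\Pi_\la v}\psi=\lim_{s\to0^+}s\int_0^\infty e^{-st}h(t)\dd t.
\]
\end{lem}

\begin{proof}
By analytic continuation, \eqref{eq:laplace} holds at $z=\la+s$ for every $s>0$. Its right side is $O(1/s)$. So the left side has at most a simple pole at $\la$, and its residue is the stated limit.
\end{proof}

\section{Resonant states on rank one locally symmetric spaces}

\subsection{Symmetric spaces}
The structure theory used here can be found in \cite{Hel84}. Write $\bM=\Gamma\backslash\bH$ and $d=\dim\bM$. Let $G$ be the isometry group of $\bH$, let $K$ be the stabilizer of a point, and let $M\subset K$ be the stabilizer of a unit vector there. Then $Y=\Gamma\backslash G$ is compact, $\mc M=Y/M$ and $\bM=Y/K$. Functions and distributions on $\mc M$ or $\bM$ are regarded as invariant ones on $Y$. The invariant measures on $Y$, $K$ and $K/M$ have mass one, and Haar measure on $G$ is the lift of that on $Y$.

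The group acts by $\pi(g)v(y)=v(yg)$, and its Lie algebra acts by skew-symmetric vector fields. For $\chi\in C_c^\infty(G)$, the operator $\pi(\chi)=\int\chi(g)\pi(g)\dd g$ maps $\mc D'(Y)$ to $C^\infty(Y)$. The geodesic flow is right translation by $a_t=\exp(tX)$, so $e^{tX}=\pi(a_t)$.

Rescaling the metric does not affect Theorem \ref{thm:main}, so we assume that the simple root takes the value $1$ on $X$. Let $N_-$ and $N_+$ be the unstable and stable horospherical subgroups. Their Lie algebras have bases $U_1,\dots,U_{d-1}$ and $V_1,\dots,V_{d-1}$ with
\[
 [X,U_i]=-\kappa_iU_i,\quad [X,V_i]=\kappa_iV_i,\quad U_i-V_i\in\mathfrak k,\quad
 \kappa_i\in\{1,2\},\quad \sum_i\kappa_i=2\rho,
\]
in which the Casimir operator is
\begin{equation}\label{eq:casimir}
 \Omega=X^2-2\rho X+\sum_iV_iU_i+\Omega_M=X^2+2\rho X+\sum_iU_iV_i+\Omega_M.
\end{equation}
Here $\Omega_M$ is minus a sum of squares of elements of the Lie algebra of $M$. On $K$-invariant functions, $-\Omega$ is the positive Laplacian $\Delta$ of $\bM$, and $V_i$ acts as $U_i$. Hence
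\begin{equation}\label{eq:delta}
 -\Delta\phi=\Big(X^2+2\rho X+\sum_iU_i^2\Big)\phi,\qquad\phi\in C^\infty(\bM).
\end{equation}
We also record that
\begin{equation}\label{eq:contract}
 U_ie^{-tX}=e^{-\kappa_it}e^{-tX}U_i.
\end{equation}

Put $A=\{a_t\}$ and $P=MAN_-$, and choose $w\in K$ with $\Ad(w)X=-X$. We use the Iwasawa coordinates $g=ka_tn_-$, in which $\mathrm dg=e^{-2\rho t}\dd k\dd t\dd n_-$. We also use the Bruhat decomposition: $G\setminus P=PwP$, and multiplication maps $N_+\times P$ diffeomorphically onto an open subset of $G$.

\subsection{The first band}

\begin{prop}\label{prop:band}
Let $\la=-\rho+ir$ with $r>0$, and let $u\in E_\la$. Then
\begin{equation}\label{eq:equiv}
 \pi(ma_tn_-)u=e^{(\rho-ir)t}u\quad\text{for all }ma_tn_-\in P,\qquad \Omega u=-(\rho^2+r^2)u.
\end{equation}
\end{prop}

\begin{proof}
On any finite-dimensional $\Omega$-stable subspace of $\mc D'(Y)$, the operator $\Omega$ is diagonalizable with real eigenvalues. Indeed, if $\chi$ is close to the Dirac mass at the identity, then $\pi(\chi)$ embeds the subspace in $C^\infty(Y)$, where $\Omega$ is symmetric, and $\pi(\chi)$ commutes with $\Omega$.

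Assume $E_\la\ne0$. Give the monomial $D=U_{i_1}\cdots U_{i_l}$ the weight $p=\kappa_{i_1}+\dots+\kappa_{i_l}$. For $f\in C^\infty(\mc M)$, \eqref{eq:laplace} and \eqref{eq:contract} give
\[
 D(X+z)^{-1}f=\int_0^\infty e^{-(z+p)t}e^{-tX}Df\dd t,
\]
which is holomorphic for $\Re z>-p$. Thus $DE_\la=0$ if $p>\rho$. Let $p\geq0$ be the largest weight for which the span $E'$ of the spaces $DE_\la$ is nonzero.

The space $E'$ is finite-dimensional, stable under $M$ and $X$, and killed by every $U_i$. By \eqref{eq:casimir},
\[
 \Omega=(X-\rho)^2-\rho^2+\Omega_M\quad\text{on }E'.
\]
Since $XD=D(X-p)$, the only eigenvalue of $X-\rho$ on $E'$ is $-(p+ir)$. The operator $\Omega_M$ commutes with $X$, and its eigenvalues are real because $M$ is compact. So the eigenvalues of $\Omega$ on $E'$ have imaginary part $2pr$, which forces $p=0$.

Hence the $U_i$ kill $E_\la$, and $(X-\rho)^2=\Omega+\rho^2$ is diagonalizable there. As $X-\rho$ has the single eigenvalue $-ir\neq0$ on $E_\la$, it is scalar. This proves \eqref{eq:equiv}.
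\end{proof}

\section{Quantum-classical correspondence}

\subsection{Fibre averages}
For $u\in E_{-\rho+ir}$ with $r>0$, and $F\in C^\infty(K/M)$, define
\[
 I_uF:=\int_KF(k)\,\pi(k)u\dd k,\qquad \phi_u:=I_u1.
\]
By \eqref{eq:equiv} and the Iwasawa decomposition, every $\pi(\chi)u$ has the form $I_uF$. More precisely, fix $\beta\in C_c^\infty(N_-)$ of integral one. For $\eta\in C_c^\infty(\R)$, with $\hat\eta(r)=\int e^{-irt}\eta(t)\dd t$,
\begin{equation}\label{eq:test}
 \pi(\chi)u=\hat\eta(r)\,I_uF\qquad\text{if}\quad\chi(ka_tn_-)=F(k)\,e^{\rho t}\eta(t)\,\beta(n_-).
\end{equation}
In particular $I_uF$ is smooth.

\begin{prop}\label{prop:isom}
Let $u\in E_{-\rho+ir}$ and $u'\in E_{-\rho+ir'}$ with $r,r'>0$. Then
\[
 \ip{I_uF}{I_{u'}F'}=\ip{\phi_u}{\phi_{u'}}\,\ip F{F'},\qquad F,F'\in C^\infty(K/M).
\]
\end{prop}

\begin{proof}
Define a distribution on $G$ by $S(\chi)=\ip{\pi(\chi)u}{u'}$. In function notation, \eqref{eq:equiv} says that
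\begin{equation}\label{eq:biequiv}
 S(p_1gp_2)=e^{-(\rho+ir')t_1}e^{(\rho-ir)t_2}S(g),\qquad p_j\in Ma_{t_j}N_-.
\end{equation}
So $S$ is smooth on the open orbit $PwP$. Since $a_tw=wa_{-t}$, we get $e^{-ir't}S(w)=e^{irt}S(w)$ for all $t$, whence $S(w)=0$. Therefore $S$ is supported in $P$.

On $N_+P$ we can now write $S(n_+ma_tn_-)=e^{(\rho-ir)t}\sigma(n_+)$, where $\sigma\in\mc D'(N_+)$ is supported at the identity. Thus $\sigma$ is a finite combination of derivatives $\partial^\alpha\delta$ in the exponential coordinates given by the $V_i$. Composition with $n_+\mapsto a_tn_+a_{-t}$ multiplies $\partial^\alpha\delta$ by $e^{-(2\rho+\sum\kappa_i\alpha_i)t}$. By \eqref{eq:biequiv}, it multiplies $\sigma$ by a number of modulus $e^{-2\rho t}$. Only $\alpha=0$ can occur, so $S$ is a measure on $P$.

If $F(e)=0$, then the function $\chi$ in \eqref{eq:test} vanishes on $P$, and so $\ip{I_uF}{u'}=0$. Hence $\ip{I_uF}{u'}=cF(e)$ for all $F$, with a constant $c$. Since $\pi(k^{-1})I_uF=I_u(F(k\,\cdot))$,
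\[
 \ip{I_uF}{I_{u'}F'}=\int_K\ip{\pi(k^{-1})I_uF}{u'}\,\overline{F'(k)}\dd k=c\,\ip F{F'}.
\]
Taking $F=F'=1$ identifies $c$.
\end{proof}

\subsection{Resonances and Laplace eigenvalues}

\begin{prop}\label{prop:corr}
For $\la=-\rho+ir$ with $r>0$, the map $u\mapsto\phi_u$ is an isomorphism from $E_\la$ onto $\ker(\Delta-\rho^2-r^2)$.
\end{prop}

\begin{proof}
By \eqref{eq:equiv}, $\phi_u$ lies in this kernel. If $\phi_u=0$, then $I_u=0$ by Proposition \ref{prop:isom}. So $\pi(\chi)u=0$ for every $\chi$, and $u=0$. By counting dimensions, it remains to show that $\Pi_\la$ is injective on the kernel.

Let $\phi$ be a unit vector in the kernel. Then $g\mapsto\ip{\pi(g)\phi}\phi$ is a radial eigenfunction on $\bH$. Its profile $\omega(t)=\ip{e^{-tX}\phi}\phi$ is even, hence real, and satisfies
\[
 \omega''+\frac{J'}J\omega'+(\rho^2+r^2)\omega=0,\qquad\omega(0)=1,\qquad J(t)=\prod_i\sinh(\kappa_it).
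\]
Thus $y=J^{1/2}\omega$ is a nonzero real solution of $y''+(r^2+O(e^{-2t}))y=0$ for $t\geq1$. Variation of constants gives the classical asymptotics
\[
 e^{\rho t}\omega(t)=c\,e^{irt}+\bar c\,e^{-irt}+o(1),\qquad c\neq0.
\]
By Lemma \ref{lem:abel}, $\ip{\Pi_\la\phi}\phi=c\ne0$.
\end{proof}

For each $n$, choose a basis $\mc B_n$ of $E_{\la_n}$ such that the $\phi_u$, $u\in\mc B_n$, are orthonormal. Let $\mc B=\bigcup_n\mc B_n$, and put $r_u=r_n$ for $u\in\mc B_n$. Since the spectrum of $\Delta$ is discrete, the $r_u$ are bounded away from zero. Weyl's law gives a constant $c_0>0$ with
\begin{equation}\label{eq:weyl}
 \#\{u\in\mc B:r_u\le R\}\sim c_0R^d,\qquad R\to\infty.
\end{equation}
From now on, $C$ denotes constants that depend only on $\bM$ and on fixed choices of norms and cutoffs. We write $Z^\alpha$ for a product of $|\alpha|$ elements of a fixed basis of $\mathfrak k$.

\begin{lem}\label{lem:bessel}
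For $\psi\in C^\infty(Y)$ and $R\geq1$,
\[
 \sum_{u\in\mc B}|\ip u\psi|^2\le CR^{d-1}\sum_{|\alpha|\le d}R^{-2|\alpha|}\|Z^\alpha\psi\|^2_{L^2}.
\]
\end{lem}

\begin{proof}
By Proposition \ref{prop:isom}, the $I_u$ for $u\in\mc B$ are isometries $L^2(K/M)\to L^2(Y)$ with mutually orthogonal ranges. They intertwine left translation on $K/M$ with $\pi|_K$. Their adjoints are $I_u^*\psi(k)=\ip\psi{\pi(k)u}$. The Sobolev inequality on a ball of radius $1/R$ in the $(d-1)$-dimensional manifold $K/M$ gives
\[
 |\ip u\psi|^2=|I_u^*\psi(e)|^2\le CR^{d-1}\sum_{|\alpha|\le d}R^{-2|\alpha|}\|I_u^*Z^\alpha\psi\|_{L^2}^2.
\]
Sum over $u$ and apply Bessel's inequality.
\end{proof}

\section{Ruelle densities as time averages}\label{sec:wigner}

The \emph{Wigner distribution} of $u\in\mc B$ is
\[
 W_u(f):=\ip{fu}{\phi_u},\qquad f\in C^\infty(Y).
\]
Since $\phi_u$ is $K$-invariant and has norm one, Lemma \ref{lem:bessel} with $R=1$ and $\psi=\bar f\phi_u$ gives
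\begin{equation}\label{eq:bound}
 |W_u(f)|\le C\|f\|_{C^d}.
\end{equation}

\begin{prop}\label{prop:inv}
There is an integer $L\geq d$ such that, for all $u\in\mc B$, $f\in C^\infty(Y)$ and $t\geq0$,
\[
 |W_u(e^{-tX}f)-W_u(f)|\le Cr_u^{-1}\|f\|_{C^L}.
\]
\end{prop}

\begin{proof}
Write $r=r_u$. By \eqref{eq:delta}, the operator $(X+\rho)^2+r^2+\sum U_i^2$ kills $\phi_u$. Apply its adjoint to $fu$, using $(X-\rho)u=-iru$ and $U_iu=0$. The result is Zelditch's equation
\[
 W_u\Big(X^2f-2irXf+\sum_iU_i^2f\Big)=0.
\]
Replace $f$ by $e^{-tX}f$ and use \eqref{eq:contract}. For $h_f(t):=W_u(e^{-tX}f)$ we obtain
\[
 h_f''+2irh_f'=q,\qquad q(t):=-\sum_ie^{-2\kappa_it}h_{U_i^2f}(t),
\]
whose solution is
\[
 h_f(t)-h_f(0)=\frac{1-e^{-2irt}}{2ir}h_f'(0)+\int_0^t\frac{1-e^{-2ir(t-s)}}{2ir}q(s)\dd s.
\]
As $h_f'(0)=-W_u(Xf)$, the bound \eqref{eq:bound} yields
\begin{equation}\label{eq:step}
 |h_f(t)-h_f(0)|\le\frac1r\Big(C\|f\|_{C^{d+1}}+\sum_i\int_0^te^{-2s}|h_{U_i^2f}(s)|\dd s\Big).
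\end{equation}

Call $b$ \emph{admissible} if there are $l$ and $C$ such that $|h_f(t)|\le Ce^{bt}\|f\|_{C^l}$ for all $u$, all $f$ and all $t\geq0$. We have $\|e^{-tX}f\|_{C^d}\le Ce^{2dt}\|f\|_{C^d}$, so $2d+1$ is admissible by \eqref{eq:bound}. If $b\geq3$ is admissible, then so is $b-2$, by \eqref{eq:step} and $r\geq r_1$. Hence $1$ is admissible. The integrals in \eqref{eq:step} are then bounded by $C\|f\|_{C^{l+2}}$, uniformly in $t$ and $u$.
\end{proof}

\begin{cor}\label{cor:trace}
For all $n$ and all $f\in C^\infty(\mc M)$,
\[
 \Big|\mc T_{\la_n}(f)-\frac1{m_n}\sum_{u\in\mc B_n}W_u(f)\Big|\le Cr_n^{-1}\|f\|_{C^L}.
\]
\end{cor}

\begin{proof}
Write $\la=\la_n$. For $u,v\in\mc B_n$ we have $\ip v{\phi_u}=\ip{\phi_v}{\phi_u}=\delta_{uv}$. So the $\ip\cdot{\phi_u}$ are the coordinate functionals of the basis $\mc B_n$, and
\[
 \Tr(f\Pi_\la)=\Tr(\Pi_\la f|_{E_\la})=\sum_{u\in\mc B_n}\ip{\Pi_\la(fu)}{\phi_u}.
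\]
Since $e^{-tX}u=e^{\la t}u$, we have $e^{-\la t}\ip{e^{-tX}(fu)}{\phi_u}=W_u(e^{-tX}f)$. By Proposition \ref{prop:inv}, this stays within $Cr_n^{-1}\|f\|_{C^L}$ of $W_u(f)$ for all $t\geq0$. By Lemma \ref{lem:abel}, so does $\ip{\Pi_\la(fu)}{\phi_u}$.
\end{proof}

\section{Equidistribution of the Ruelle densities}

\subsection{A mean square bound}

\begin{prop}\label{prop:var}
For $f\in C^\infty(\mc M)$ and $R\geq1$,
\[
 \sum_{r_u\le R}|W_u(f)|^2\le CR^d\big(\|f\|_{L^2}^2+R^{-2}\|f\|_{C^d}^2\big).
\]
\end{prop}

\begin{proof}
We first show that, for all $y\in Y$ and $F\in C^\infty(K/M)$,
\begin{equation}\label{eq:local}
 \sum_{r_u\le R}|I_uF(y)|^2\le CR^d\big(\|F\|_{L^2}^2+R^{-2}\|F\|_{C^d}^2\big).
\end{equation}
Fix a nonnegative $\eta_0\in C_c^\infty(-1,1)$ of integral one. Define $\chi$ by \eqref{eq:test} with $\eta(t)=R\eta_0(Rt)$. Then $|\hat\eta(r)|\geq\cos1>\frac12$ for $0<r\le R$. Write $y=\Gamma g$ with $g$ in a fixed compact set. For $r_u\le R$, \eqref{eq:test} gives
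\[
 |I_uF(y)|\le2|\pi(\chi)u(y)|=2|\ip u\psi|,\qquad
 \psi(\Gamma g'):=\sum_{\gamma\in\Gamma}\overline{\chi(g^{-1}\gamma g')}.
\]
The support of $\chi$ lies in a fixed compact set, so the number of nonzero terms in the last sum is bounded. Thus $\|Z^\alpha\psi\|_{L^2(Y)}\le C\|Z^\alpha\chi\|_{L^2(G)}$.

In Iwasawa coordinates, $Z^\alpha$ is a differential operator of order $|\alpha|$ with smooth coefficients. We have $\|\eta^{(j)}\|_{L^2}^2\le CR^{1+2j}$ for $j\le d$, and a term of $Z^\alpha\chi$ in which $F$ is differentiated has at most $|\alpha|-1$ derivatives on $\eta$. Therefore
\[
 R^{-2|\alpha|}\|Z^\alpha\psi\|_{L^2}^2\le CR\big(\|F\|_{L^2}^2+R^{-2}\|F\|_{C^d}^2\big),\qquad|\alpha|\le d,
\]
and Lemma \ref{lem:bessel} gives \eqref{eq:local}.

By density, it suffices to prove the proposition for $K$-finite $f$. Then $F_y(k):=f(yk)$ is a finite sum $\sum_lf_l(y)F_l(k)$. The $K$-average of $fu$ is therefore $\sum_lf_l\,I_uF_l$, which is the function $y\mapsto I_uF_y(y)$. Pairing it with $\phi_u$ and using the Cauchy--Schwarz inequality, we get
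\[
 |W_u(f)|^2\le\int_Y|I_uF_y(y)|^2\dd y.
\]
Now apply \eqref{eq:local} to each $F_y$ and integrate, noting that $\int_Y\|F_y\|_{L^2}^2\dd y=\|f\|_{L^2}^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For a sequence $(x_n)$ write
\[
 \mathbb E_N[x_n]:=\sum_{n\le N}m_nx_n\Big/\sum_{n\le N}m_n.
\]
Let $f\in C^\infty(\mc M)$ have mean zero, and put $f_T=\frac1T\int_0^Te^{-tX}f\dd t$. By Proposition \ref{prop:inv}, we may replace $W_u(f)$ by $W_u(f_T)$ in Corollary \ref{cor:trace}. Hence
\[
 m_n|\mc T_{\la_n}(f)|^2\le2\sum_{u\in\mc B_n}|W_u(f_T)|^2+Cm_nr_n^{-2}\|f\|_{C^L}^2.
\]
Proposition \ref{prop:var} with $R=r_N$, together with \eqref{eq:weyl}, gives for large $N$
\begin{equation}\label{eq:final}
 \mathbb E_N\big[|\mc T_{\la_n}(f)|^2\big]\le C\Big(\|f_T\|_{L^2}^2+r_N^{-2}\|f_T\|_{C^d}^2+\mathbb E_N[r_n^{-2}]\,\|f\|_{C^L}^2\Big).
\end{equation}
The last two terms tend to zero as $N\to\infty$. The geodesic flow is ergodic for $\muL$ \cite{Ano67}, so $\|f_T\|_{L^2}\to0$ as $T\to\infty$ by the mean ergodic theorem. Since $\mc T_{\la_n}(1)=1$, we conclude that
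\[
 \mathbb E_N\big[|(\mc T_{\la_n}-\muL)(f)|^2\big]\longrightarrow0\qquad\text{for every }f\in C^\infty(\mc M).
\]

It remains to extract the subsequence, which we do with a threshold as in \cite{GHW21}. By \eqref{eq:bound} and Corollary \ref{cor:trace}, $|\mc T_{\la_n}(f)|\le C\|f\|_{C^L}$ uniformly in $n$. Choose smooth functions $f_1,f_2,\dots$ that are dense in the unit ball of $C^L(\mc M)$, and set
\[
 x_n:=\sum_{l\geq1}2^{-l}|(\mc T_{\la_n}-\muL)(f_l)|^2.
\]
By dominated convergence, $q_N:=\mathbb E_N[x_n]\to0$. So the numbers $\varepsilon_n:=(n^{-1}+\sup_{N\geq n}q_N)^{1/2}$ decrease to zero. Let $(k_n)$ enumerate the indices with $x_n\le\varepsilon_n$.

Each omitted index $n\le N$ has $x_n>\varepsilon_N$. By Markov's inequality, these indices carry at most a proportion $q_N/\varepsilon_N\le\varepsilon_N$ of $\sum_{n\le N}m_n$. Thus $(k_n)$ has density one. Along it, $\mc T_{\la_{k_n}}(f_l)\to\muL(f_l)$ for every $l$, and the uniform bound extends this to all smooth $f$.\qed

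\begin{rem}
The proof also gives a rate. Exponential mixing \cite{Liv04} implies $\|f_T\|_{L^2}^2=O(1/T)$ for $f$ of mean zero. Moreover $\|f_T\|_{C^d}=O(e^{2dT})$, and $\mathbb E_N[r_n^{-2}]=O(1/r_N)$ by \eqref{eq:weyl}. Taking $T=(\log r_N)/(4d)$ in \eqref{eq:final} gives $\mathbb E_N[|\mc T_{\la_n}(f)|^2]=O(1/\log r_N)$, which is Zelditch's rate for Laplace eigenfunctions \cite{Zel94}.
\end{rem}

\end{document}
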